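\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\title{Higher-dimensional diagonal graphs of groups of order $n>4$ are $(n+1)$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The diagonal graph $\Gamma_D(G,m)$ is the $m$-dimensional analogue of the latin square graph of a group $G$ of order $n$. Its chromatic number is $n$ unless $m$ is even and the Sylow 2-subgroups of $G$ are nontrivial and cyclic, in which case Bailey and Cameron conjectured that it is $n+2$. We disprove this for every such group with $n>4$ and every even $m\geq4$: the chromatic number is $n$ if $4$ divides $n$, and $n+1$ otherwise. This determines the chromatic number in all dimensions $m\geq 3$ for every finite group except $\Z_4$, for which we show that it is $5$ or $6$ when $m\geq4$ is even.
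\end{abstract}

\section{Introduction and main theorems}

Let $G$ be a finite group of order $n\geq2$. A \defn{line} of $G^s$ is a set of $n$ points which agree outside one coordinate, and a map defined on $G^s$ is \defn{proper} if it is injective on every line. We let $G$ act on $G^s$ by left multiplication in all coordinates at once. For $m\geq1$, the vertices of the \defn{diagonal graph} $\Gamma_D(G,m)$ are the orbits of $G$ on $G^{m+1}$, and two distinct orbits are adjacent if some line meets both. Thus a proper coloring of $\Gamma_D(G,m)$ is the same thing as a $G$-invariant proper map on $G^{m+1}$. We write $\chi(G,m)$ for the chromatic number. Since every line gives a clique, $\chi(G,m)\geq n$.

Taking representatives with $x_0$ equal to the identity $e$ recovers the definition in \cite{BC,BCPS}. The graph $\Gamma_D(\Z_2,m)$ is a folded cube. The graph $\Gamma_D(G,2)$ is the \defn{latin square graph} of the Cayley table $L(G)$: the orbit of $x=(x_0,x_1,x_2)$ corresponds to the \defn{cell of $x$}, namely $(x_0^{-1}x_1,x_1^{-1}x_2)$, and lines correspond to rows, columns, and symbol classes.

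Bray, Cai, Cameron, Spiga, and Zhang \cite{BCCSZ} colored diagonal graphs in order to show that primitive groups of diagonal type with more than two socle factors are non-synchronizing; see also the survey \cite{Cameron}. Replacing the first three coordinates of a point by $x_0x_1^{-1}x_2$ gives a graph homomorphism, so that
\begin{equation}\label{mono}
\chi(G,m+2)\leq\chi(G,m)
\end{equation}
\cite[Proposition 6.1]{BC}. Hence $\chi(G,m)=n$ for odd $m$. By the Hall--Paige theorem \cite{BCCSZ,Evans,HP,Wilcox}, we have $\chi(G,2)=n$ precisely when the Sylow 2-subgroups of $G$ are trivial or non-cyclic, and then \eqref{mono} settles every even $m$ as well. Bailey and Cameron proposed the following answer in the cases which remain.

\begin{conjecture}[{\cite[Section 6]{BC}}]\label{conj}
If $m$ is even and the Sylow 2-subgroups of $G$ are nontrivial and cyclic, then $\chi(G,m)=n+2$.
\end{conjecture}

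Conjecture \ref{conj} holds for $G=\Z_2$ \cite{Payan}. For $m=2$ it goes back to Goddyn, Halasz, and Mahmoodian \cite{GHM}. In that dimension the lower bound is always valid \cite{BGMM}, and equality is known for cyclic groups \cite{BGMM}, for Abelian groups \cite{GHM}, and, by recent work of Shokri and Akbari \cite{SA}, for dihedral groups. For even $m\geq4$ and $n>2$, the only bounds of which we are aware are $n\leq\chi(G,m)\leq\chi(G,2)$. We show that the answer in these dimensions is smaller than conjectured, and that it depends on $n$ modulo 4.

\begin{theorem}\label{main}
Let $G$ be a group of order $n>4$ whose Sylow 2-subgroups are nontrivial and cyclic, and let $m\geq4$ be even. Then
\[
\chi(G,m)=\begin{cases} n & \text{if } n\equiv0 \pmod 4,\\ n+1 & \text{if } n\equiv 2\pmod 4.\end{cases}
\]
Moreover, $\chi(\Z_4,m)\in\{5,6\}$.
\end{theorem}

A \defn{latin hypercube} of dimension $m$ is a subset of $G^{m+1}$ which meets every line exactly once. Each color class of an $n$-coloring of $\Gamma_D(G,m)$ gives a $G$-invariant latin hypercube. Conversely, multiplying the last coordinate of such a hypercube on the right by the elements of $G$ produces the classes of an $n$-coloring. Theorem \ref{main} and the results quoted above therefore extend the Hall--Paige theorem to every dimension, without exception.

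\begin{corollary}\label{cor}
Let $m\geq2$. A $G$-invariant latin hypercube of dimension $m$ exists if and only if at least one of the following holds: $m$ is odd; the Sylow 2-subgroups of $G$ are trivial or non-cyclic; $m\geq4$ and $n$ is a multiple of $4$ greater than $4$.
\end{corollary}

Our method comes from the proof by Goddyn and Halasz \cite{GH} that group-based latin squares have near transversals. They write $G$ as a semidirect product of a cyclic 2-group and a group of odd order, and use squaring in the latter to build a set of cells meeting each line twice. This set induces a cubic graph which is bipartite apart from a single M\"obius ladder. When $n\equiv2\pmod4$, we partition $\Gamma_D(G,4)$ into sets meeting each line twice, and position their non-bipartite parts so that one extra color repairs all of them. Partitions of this kind were used in dimension 2 in \cite{GHM,SA}, where two extra colors are unavoidable. When $4$ divides $n$, we use the coordinates of \cite{GH} to reduce the problem to two explicit latin squares, of orders 4 and 8.

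\begin{lemma}\label{zero}
If the Sylow 2-subgroups of $G$ are cyclic, $4$ divides $n$, and $n>4$, then $\chi(G,4)\leq n$.
\end{lemma}

\begin{lemma}\label{two}
If $n\equiv2\pmod4$ and $n>2$, then $\chi(G,4)\leq n+1$.
\end{lemma}

\begin{lemma}\label{lower}
If $m$ is even, and either $n\equiv2\pmod4$ or $G=\Z_4$, then $\chi(G,m)>n$.
\end{lemma}

These lemmas are proved in Sections \ref{seczero}, \ref{sectwo}, and \ref{seclower}, and Section \ref{remarks} describes what is left open. The theorem follows from them at once.

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{mono} we have $n\leq\chi(G,m)\leq\chi(G,4)$. If $4$ divides $n$, apply Lemma \ref{zero}; otherwise apply Lemmas \ref{two} and \ref{lower}. For $\Z_4$, Lemma \ref{lower} gives the lower bound, and the upper bound follows from \eqref{mono} and the value $\chi(\Z_4,2)=6$ found in \cite{BGMM}.
\end{proof}

\section{Proof of Lemma \ref{zero}}\label{seczero}

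We begin with notation for this section and the next. Put $[r]:=\{0,1,\ldots,r-1\}$, and let $\mathbf{1}(P)$ be 1 or 0 according as the statement $P$ is true or false. Let $n=kl$, where $k\geq2$ is a power of 2 and $l$ is odd, and suppose that $G$ has an element $b$ of order $k$. By Burnside's normal complement theorem (see \cite{HP}), $G=\langle b\rangle\ltimes H$ for a normal subgroup $H$ of order $l$. Let $\pi:G\to\Z_k$ be the homomorphism with kernel $H$ and $\pi(b)=1$. We also apply $\pi$ to tuples, coordinate by coordinate.

Every cell of $L(G)$ can be written uniquely as $(b^iu,vb^j)$ with $i,j\in[k]$ and $u,v\in H$. We say that this cell lies in \defn{block} $(i,j)$, and we give it the \defn{label} $u^{-1}v$. The cells used in \cite{GH} to form prisms all have label $e$.

\begin{lemma}\label{labels}
Two distinct cells of one block which share a row, column, or symbol have different labels.
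\end{lemma}

\begin{proof}
This is clear for rows and columns, along which just one of $u$ and $v$ varies. The symbol is $b^iuvb^j$, so $uv$ is constant along a symbol class. The label $u^{-2}(uv)$ then determines $u^2$, and hence $u$, because $H$ has odd order.
\end{proof}

By a \defn{square} of order $k$ we mean a subset $M\subseteq\Z_k^3$ meeting every line exactly once. We display it as the latin square having entry $x_2$ in row $x_0$ and column $x_1$. For $t\in\Z_k$ and a point or subset $M$ of $\Z_k^3$, we abbreviate $M+(t,t,t)$ to $M+t$. An \defn{$r$-fold cover} of $\Z_k^3$ is a list of $2r$ squares $M_i$, each satisfying $M_i+k/2=M_i$, such that every point of $\Z_k^3$ lies in $M_i+t$ for exactly $r$ pairs $(t,i)$ with $t\in[k/2]$. Concatenating an $r$-fold cover with an $r'$-fold cover gives an $(r+r')$-fold cover.

The \defn{type} of a point $x\in\Z_k^3$ is $(x_1-x_0,x_2-x_0)$. Suppose $M+k/2=M$. Then the number of $t\in[k/2]$ with $x\in M+t$ equals the number of points in the first $k/2$ rows of $M$ which have the same type as $x$. Indeed, both numbers count the pairs $\{y,y+k/2\}\subseteq M$ of that type.

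\begin{figure}[t]
\[
M=\begin{array}{|cccc|}\hline
0&3&1&2\\
2&1&3&0\\
3&0&2&1\\
1&2&0&3\\ \hline
\end{array}
\qquad\qquad
N=\begin{array}{|cccccccc|}\hline
1&0&3&2&4&5&6&7\\
5&4&6&1&0&7&3&2\\
2&7&0&4&3&6&5&1\\
3&6&5&7&2&1&0&4\\
0&1&2&3&5&4&7&6\\
4&3&7&6&1&0&2&5\\
7&2&1&5&6&3&4&0\\
6&5&4&0&7&2&1&3\\ \hline
\end{array}
\]
\caption{Squares satisfying $M+2=M$ and $N+4=N$. Rows and columns are numbered from 0.}\label{squares}
\end{figure}

\begin{proof}[Proof of Lemma \ref{zero}]
Here $k\geq4$, and $l\geq3$ if $k=4$. The first three claims below show that $\Z_k^3$ has an $l$-fold cover, and the fourth turns this cover into a coloring.

\begin{claim}\label{four}
$\Z_4^3$ has an $r$-fold cover for every $r\geq2$.
\end{claim}

Let $M$ be as in Figure \ref{squares}. The types occurring in its first two rows are $(0,0)$, twice, and the six pairs $(p,q)$ with $p$, $q$, and $p-q$ all nonzero, once each. So the type $(p,q)$ occurs
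\[
d(p,q):=1+4\cdot\mathbf1(p=q=0)-\mathbf1(p=0)-\mathbf1(q=0)-\mathbf1(p=q)
\]
times, and in the first two rows of $M+(0,u,v)$ it occurs $d(p-u,q-v)$ times. Summing over the four pairs $(u,v)$ with $u=0$ gives
\[
4+4\cdot\mathbf1(p=0)-4\cdot\mathbf1(p=0)-1-1=2,
\]
so these four translates of $M$ form a 2-fold cover.

Now regard $p,q,u,v$ as integers in $[4]$, and sum over the six pairs with $v<u$. Of these pairs, $p$ have $u=p$, while $3-q$ have $v=q$, and $4\cdot\mathbf1(q<p)+q-p$ have $u-v\equiv p-q\pmod4$. The sum is therefore
\[
6+4\cdot\mathbf1(q<p)-p-(3-q)-\bigl(4\cdot\mathbf1(q<p)+q-p\bigr)=3,
\]
and we have a 3-fold cover. Every $r\geq2$ is a sum of 2's and 3's.

\begin{claim}\label{eight}
$\Z_8^3$ has an $r$-fold cover for every $r\geq1$.
\end{claim}

Let $N$ be as in Figure \ref{squares}. For $t\in[4]$ and $p\in[8]$, the residues $N_{t,t+p}-t$ modulo 4 form the array
\[
\begin{array}{cccccccc}
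1&0&3&2&0&1&2&3\\
3&1&0&3&2&2&1&0\\
2&2&1&0&3&3&0&1\\
0&3&2&1&1&0&3&2
\end{array}
\]
in which every column is a permutation of $\Z_4$. Hence the first four rows of $N$ and of $N+(0,0,4)$ together contain each of the 64 types exactly once. These two squares form a 1-fold cover, which we repeat $r$ times.

\begin{claim}\label{double}
If $\Z_k^3$ has an $r$-fold cover, then so does $\Z_{2k}^3$.
\end{claim}

For a square $M$ of order $k$, put
\[
M':=\{2y+\epsilon \,:\, y\in M,\ \epsilon\in\{0,1\}^3,\ \epsilon_0+\epsilon_1+\epsilon_2 \text{ is even}\}\subseteq\Z_{2k}^3.
\]
Then $M'$ is a square and $M'+2t=(M+t)'$. Apply this to the squares $M_i$ of the given cover. We get $M_i'+k=M_i'$, and the squares $M_i'+2t$ with $t\in[k/2]$ cover the points of even coordinate sum $r$ times each and no other points. Adding $(1,1,1)$ changes the parity of the coordinate sum, so the squares $M_i'+2t+1$ do the same for the points of odd coordinate sum.

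\begin{claim}\label{glue}
If $\Z_k^3$ has an $l$-fold cover, then $\chi(G,4)\leq n$.
\end{claim}

Index the squares $M_i$ of the cover by $i\in\Z_{2l}$, and let $Y:=\Z_{k/2}\times\Z_{2l}$, a group of order $n$. We construct proper maps $F:G^3\to Y$ and $Q:G^2\to Y$ such that, for all $g\in G$,
\begin{equation}\label{equivariant}
F(gx)=F(x)+(\pi(g),0)\quad\text{and}\quad Q(gx)=Q(x)+(\pi(g),0),
\end{equation}
where $\pi(g)$ is reduced modulo $k/2$. Then $F(x_0,x_1,x_2)-Q(x_3,x_4)$ is a $G$-invariant proper map from $G^5$ to $Y$, as required.

For each $y\in\Z_k^3$ with $y_0=0$, choose a bijection $h\mapsto c(y,h)$ from $H$ to $\{(t,i)\in Y: y\in M_i+t\}$. Extend $c$ by the rule $c(y+s,h):=c(y,h)+(s,0)$, so that $c(y,\cdot)$ is such a bijection for every $y$. Let $\lambda(x)$ be the label of the cell of $x$, and define
\[
F(x):=c(\pi(x),\lambda(x)).
\]
As $\lambda$ is $G$-invariant, $F$ satisfies \eqref{equivariant}. Suppose that distinct points $x,x'$ of a line have $F(x)=F(x')=(t,i)$. Then $\pi(x)$ and $\pi(x')$ agree in two coordinates and both lie in the square $M_i+t$, so they are equal. It follows that $\lambda(x)=\lambda(x')$ and that the cells of $x$ and $x'$ lie in one block, contrary to Lemma \ref{labels}. Thus $F$ is proper.

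To define $Q$, identify $\Z_2\times H$ with $\Z_{2l}$ by any bijection. Write $x_3^{-1}x_4=b^wu$ with $w\in[k]$ and $u\in H$, and set
\[
Q(x_3,x_4):=\bigl(\pi(x_3)+\lfloor w/2\rfloor,\ (w\bmod 2,\,u)\bigr).
\]
(Modulo $k/2$, the number $\lfloor w/2\rfloor$ is the row containing the symbol $w$ in the M\"obius ladder which \cite{GH} finds in $L(\Z_k)$.) Clearly \eqref{equivariant} holds. The first coordinate of $Q$ also equals $\pi(x_4)-\lceil w/2\rceil$. Since $w$ is determined by its parity together with either $\lfloor w/2\rfloor$ or $\lceil w/2\rceil$ modulo $k/2$, the value of $Q$ and either of $x_3,x_4$ determine the other. So $Q$ is proper.
\end{proof}

\section{Proof of Lemma \ref{two}}\label{sectwo}

We keep the notation of Section \ref{seczero}, now with $k=2$ and $l\geq3$, and write $\Gamma:=\Gamma_D(G,4)$. We need the following theorem of Hall.

\begin{theorem}[\cite{Hall}]\label{hall}
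Any list of $l$ elements of $\Z_l$ whose sum is zero can be ordered as $\rho(0),\ldots,\rho(l-1)$ so that $z\mapsto\rho(z)-z$ is a permutation of $\Z_l$.
\end{theorem}

\begin{proof}[Proof of Lemma \ref{two}]
Given a map $\Phi:V(\Gamma)\to\Z_l$, call an edge \defn{internal} if $\Phi$ takes the same value at its two ends. We shall find $\Phi$, together with a partition $V(\Gamma)=A\sqcup B$, such that
\begin{enumerate}
\item[(a)] no internal edge joins $A$ to $B$;
\item[(b)] the internal edges within $A$ form a bipartite graph;
\item[(c)] the internal edges within $B$ form a graph with a proper 3-coloring, one class $I$ of which is independent in $\Gamma$.
\end{enumerate}
Each set $\Phi^{-1}(j)\setminus I$ then induces a bipartite graph. Spending two colors on each of these $l$ sets, and one on $I$, colors $\Gamma$ with $n+1$ colors. Claims \ref{cubic}--\ref{general} carry this out for $l\geq5$. Claims \ref{cyclicsix} and \ref{symmetric} treat the two groups of order 6.

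\begin{claim}\label{cubic}
The cells of $L(G)$ can be partitioned into sets $W_j$, $j\in\Z_l$, so that
\begin{enumerate}
\item[(i)] adjacent cells of $W_j$ lie in different blocks, and
\item[(ii)] the subgraph of $\Gamma_D(G,2)$ induced by $W_j$ has a proper coloring $f_j:W_j\to\Z_3$.
\end{enumerate}
\end{claim}

Fix $w\in H\setminus\{e\}$. For $h\in H$, let $W_h$ consist of the cells with label $hw$ in block $(1,1)$ and the cells with label $h$ in the other three blocks. By Lemma \ref{labels}, $W_h$ contains exactly one cell from each row, column, and symbol class of each block. This gives (i), and shows that $W_h$ induces a cubic graph in which every vertex meets one row edge, one column edge, and one symbol edge.

Following row and column edges, we see that every component contains a cell $(u,uh)$ of block $(0,0)$. Its column neighbor is $(bu,uh)$. The row neighbors of these two cells are $(u,uhb)$ and $(bu,uhwb)$, which lie in different columns. In a component isomorphic to $K_4$ they would be joined by a column edge. So no component is $K_4$, and Brooks' theorem \cite{Brooks} gives (ii). Finally, reindex the sets $W_h$ by $\Z_l$.

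\begin{claim}\label{array}
If $l\geq5$, there is a map $R:\Z_l\times G\to\Z_l$ with the following properties.
\begin{enumerate}
\item[(i)] For each $\delta\in G$, the map $j\mapsto R(j,\delta)$ is a bijection with exactly one fixed point.
\item[(ii)] For all $i,j\in\Z_l$, exactly two elements $\delta$ satisfy $R(j,\delta)=i$. They lie in the same coset of $H$ if and only if $i\neq j$.
\end{enumerate}
\end{claim}

The sums of the $\frac{l-1}{2}$-element subsets of $\{1,\ldots,l-1\}$ fill an interval of $\left(\frac{l-1}2\right)^2+1\geq l$ consecutive integers. So $\Z_l\setminus\{0\}$ has a subset $S_0$ of size $\frac{l-1}2$ with sum zero. Its complement $S_1$ in $\Z_l\setminus\{0\}$ also has sum zero, as $l$ is odd. For $p\in\Z_2$, apply Theorem \ref{hall} to the list containing $0$ once and each element of $S_p$ twice, and call the resulting ordering $\rho_p$. Identify each $\delta\in G$ bijectively with a pair $(z,p)\in\Z_l\times\Z_2$ having $p=\pi(\delta)$, and set
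\[
R(j,\delta):=j+\rho_p(z-j)=z+\bigl(\rho_p(z-j)-(z-j)\bigr).
\]
The second expression is a bijective function of $j$. The first shows that there is exactly one fixed point, and it also gives (ii).

\begin{claim}\label{general}
Conditions (a)--(c) can be met if $l\geq5$.
\end{claim}

For $x\in G^3$ and $\delta\in G$, let $(x,\delta)$ denote the orbit of $(x_0,x_1,x_2,e,\delta)$. This names each vertex of $\Gamma$ exactly once. The neighbors of $(x,\delta)$ are of three kinds:
\begin{enumerate}
\item[(1)] $(x',\delta)$, where $x'\neq x$ lies on a line with $x$;
\item[(2)] $(x,\delta')$, where $\delta'\neq\delta$;
\item[(3)] $(gx,g\delta)$, where $g\neq e$.
\end{enumerate}
Let $j(x)$ be the index of the set $W_j$ containing the cell of $x$. Define
\[
\Phi(x,\delta):=R(j(x),\delta),\qquad B:=\{(x,\delta):\Phi(x,\delta)=j(x)\},
\]
and let $A$ consist of the other vertices. Edges of kinds (2) and (3) preserve the cell of $x$, and hence $j(x)$. Internal edges of kind (1) preserve $j(x)$ by Claim \ref{array}(i). This proves (a).

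Choose $\eta(j,\delta)\in\Z_2$ so that it takes different values on the two elements $\delta$ of each pair described in Claim \ref{array}(ii). We color $(x,\delta)\in A$ with
\[
\pi(x_0x_1x_2)+\eta(j(x),\delta).
\]
An internal edge of kind (1) leaves the second term unchanged. It changes the first, because by Claim \ref{cubic}(i) the altered coordinate of $x$ moves to the other coset of $H$. An internal edge of kind (2) or (3) changes the second term and preserves the first. Indeed, for kind (3), Claim \ref{array}(ii) puts $\delta$ and $g\delta$ in the same coset, so $g\in H$. This proves (b).

Every edge within $B$ is internal. For kinds (2) and (3) this holds because $j(x)$ is preserved, and for kind (1) it holds because $R(\cdot,\delta)$ has only one fixed point. Color $(x,\delta)\in B$ with
\[
f_{j(x)}(\text{cell of }x)+\mathbf1(\delta\notin H)\in\Z_3.
\]
An edge of kind (1) changes only the first term. By Claim \ref{array}(ii), an edge of kind (2) or (3) changes only the second. So we have a proper 3-coloring of the whole subgraph induced by $B$, and (c) follows.

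\medskip

For the groups of order 6 we obtain (c) from the M\"obius ladder with vertex set $\Z_12$, in which two vertices are adjacent when they differ by $\pm1$ or $6$. As in \cite{GHM}, deleting two nearly antipodal vertices makes this graph bipartite: it has a proper coloring with classes
\[
\{0,7\},\qquad\{1,3,5,8,10\},\qquad\{2,4,6,9,11\}.
\]
Pulling this coloring back, we see that (c) follows from the next condition.
\begin{enumerate}
\item[(c$'$)] There is a map $\varphi:B\to\Z_{12}$ which changes by $\pm1$ or $6$ along each internal edge within $B$, and by a nonzero even residue along every other edge within $B$.
\end{enumerate}
Here we take $I=\varphi^{-1}(\{0,7\})$, which is independent because the difference of two elements of $\{0,7\}$ is $0$ or $\pm5$.

\begin{claim}\label{cyclicsix}
Conditions (a), (b), and (c$'$) can be met if $G=\Z_6$.
\end{claim}

For $x\in\Z_6^5$, let $\delta\in[6]$ be the residue of $x_4-x_3$. Let $q(\delta)$ be $0$, $1$, or $2$ according as $\delta$ lies in $\{0,1\}$, $\{2,4\}$, or $\{3,5\}$. Put
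\[
\Phi(x):=x_0+x_1+x_2+q(\delta)\pmod3,
\]
and let $B$ be given by $q(\delta)=0$ and $A$ by $q(\delta)\neq0$. These definitions are $G$-invariant. An internal edge either adds 3 to one of $x_0,x_1,x_2$, or alters $x_3$ or $x_4$ so as to replace $\delta$ by the other element of its pair. This gives (a). It also shows that the invariant quantity $x_0+x_1+x_2+x_3+\mathbf1(\delta\geq4)\pmod2$ changes along every internal edge within $A$, which gives (b).

On $B$, define the invariant map
\[
\varphi(x):=2(x_2+x_3-x_0-x_1)+\delta\pmod{12}.
\]
An edge within $B$ which alters $x_3$ or $x_4$ is internal and changes $\varphi$ by $\pm1$. An edge which adds $t\neq0$ to one of $x_0,x_1,x_2$ changes $\varphi$ by $\pm2t$, and is internal exactly when $t=3$. Thus (c$'$) holds.

\begin{claim}\label{symmetric}
Conditions (a), (b), and (c$'$) can be met if $G=S_3$.
\end{claim}

Regard $G$ as the group of maps $z\mapsto\sigma z+v$ on $\Z_3$, where $\sigma=\pm1$, and write $x_i=(\sigma_i,v_i)$. Left multiplication by $(\sigma,v)$ sends $x_i$ to $(\sigma\sigma_i,\sigma v_i+v)$. For $x\in G^5$, define elements of $\Z_3$ by
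\[
\nu(x):=\begin{cases} v_3-v_4-v_0-v_1&\text{if }\sigma_3=\sigma_4,\\ v_1-v_0-v_3-v_4-\sigma_3&\text{if }\sigma_3\neq\sigma_4,\end{cases}
\qquad\Phi(x):=\sigma_2\bigl(v_2-\nu(x)\bigr).
\]
Left multiplication by $(\sigma,v)$ sends $\nu$ to $\sigma\nu+v$. Hence $\Phi$ is invariant, and the map $\omega(x):=(v_0,v_1,\nu)\in\Z_3^3$ commutes with the action of $G$. Let $B$ consist of the orbits on which the three entries of $\omega$ are equal, and let $A$ consist of the rest.

Let $x,x'$ be distinct points of a line with $\Phi(x)=\Phi(x')$. When the signs are fixed, $\Phi$ is injective in each $v_i$, so the altered coordinate changes its sign. Furthermore $\omega(x)=\omega(x')$. This is clear if $x_2$ is altered. Otherwise $\nu$ is unchanged, and this forces $v_0$ and $v_1$ to be unchanged as well, since $\nu$ does not depend on $\sigma_0$ or $\sigma_1$. So (a) holds.

The group $G$ acts freely on the non-constant triples in $\Z_3^3$. Fix one triple from each such orbit. Each vertex of $A$ then has a unique representative for which $\omega$ is a chosen triple, and we color it by the product $\sigma_0\sigma_1\sigma_2\sigma_3\sigma_4$ of that representative. By the previous paragraph, this proves (b).

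Each vertex of $B$ has two representatives with $\omega=(0,0,0)$, and they are exchanged by $a:=(-1,0)$. When $v_0=v_1=0$, the equation $\nu=0$ says that $x_3=x_4$ or $x_3=Tx_4$, where
\[
T(\sigma,v):=(-\sigma,\sigma-v).
\]
We have $T^2(\sigma,v)=(\sigma,v+\sigma)$ and $T^3(\sigma,v)=(-\sigma,-v)$. So $T$ is a 6-cycle on $G$ whose cube is left multiplication by $a$. Assign to the twelve possible pairs $(x_3,x_4)$ the positions
\[
\theta(T^ie,T^ie):=2i,\qquad\theta(T^{i+1}e,T^ie):=2i+1
\]
in $\Z_{12}$. Distinct pairs sharing a coordinate have consecutive positions, and multiplication by $a$ adds 6 to every position. Reading $\Phi(x)$ as an integer in $[3]$, we may therefore define
\[
\varphi(x):=\theta(x_3,x_4)+6\cdot\mathbf1(\sigma_0\sigma_1\sigma_2=-1)+2\Phi(x)\pmod{12},
\]
as the two representatives give the same value.

Consider an edge within $B$, represented by two points of a line. They agree in at least one of $v_0,v_1$, so they have the same $\omega$, which we may take to be $(0,0,0)$. If $x_0$ or $x_1$ is altered, then only its sign changes; the edge is internal and $\varphi$ changes by 6. If $x_3$ or $x_4$ is altered, the edge is internal and $\varphi$ changes by $\pm1$. If $x_2$ is altered and the edge is internal, then $\sigma_2$ changes and $\varphi$ changes by 6. In the remaining case $2\Phi$ changes by $\pm2$ or $\pm4$, while the other terms change by $0$ or $6$. Thus (c$'$) holds.
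\end{proof}

\section{Proof of Lemma \ref{lower}}\label{seclower}

For $n\equiv2\pmod4$ we adapt the classical parity argument which shows that $L(G)$ has no transversal. For $\Z_4$ we use Krotov and Potapov's classification of quasigroups of order 4 as permutably reducible or semilinear, in the following form.

\begin{theorem}[\cite{KP}]\label{kp}
Let $|\Sigma|=4$ and $s\geq3$, and let $C\subseteq\Sigma^s$ meet every line exactly once. Then at least one of the following holds.
\begin{enumerate}
\item[(i)] The coordinates can be split into two parts $y,z$, each of size at least 2, so that $C=\{(y,z):f(y)=f'(z)\}$ for proper maps $f,f'$ with values in $\Sigma$.
\item[(ii)] There are non-constant maps $u_i:\Sigma\to\Z_2$ such that $\sum_iu_i(x_i)$ is constant on $C$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Lemma \ref{lower}]
Suppose $\chi(G,m)=n$, and let $C\subseteq G^{m+1}$ be a $G$-invariant latin hypercube.

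First let $n=2l$ with $l$ odd, and let $\pi:G\to\Z_2$ be as above. For $y\in\Z_2^{m+1}$, let $c(y)$ count the points $x\in C$ with $\pi(x)=y$. If $y$ and $y'$ differ in one coordinate, then $\pi^{-1}(\{y,y'\})$ is a disjoint union of $l^m$ lines, so $c(y')=l^m-c(y)$. Changing all $m+1$ coordinates in turn, an odd number of steps, gives $c(y+(1,\ldots,1))=l^m-c(y)$. But invariance under $b$ gives $c(y+(1,\ldots,1))=c(y)$. This is impossible, since $l^m$ is odd.

When $G=\Z_4$, a generator acts as a 4-cycle in each of the $m+1$ coordinates, which contradicts the next claim.

\begin{claim}
Let $C\subseteq\Sigma^s$ be as in Theorem \ref{kp}, and suppose that $C$ is invariant under a tuple $\tau=(\tau_1,\ldots,\tau_s)$ of permutations of $\Sigma$ with $\tau^4=1$. Then the number of 4-cycles among the $\tau_i$ is even.
\end{claim}

We use induction on $s$. In case (i), which requires $s\geq4$, we have $f(y)=f(y')$ exactly when $y$ and $y'$ have the same completions to points of $C$. So there is a permutation $\psi$ of $\Sigma$ with $f(\tau y)=\psi f(y)$ for all $y$. It follows that $\psi^4=1$ and $f'(\tau z)=\psi f'(z)$ for all $z$. The graphs of $f$ and $f'$ meet every line once, and each has at least 3 and fewer than $s$ coordinates. Apply the inductive hypothesis to both graphs and add the two counts. The permutation $\psi$ is counted twice, so the claim follows.

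In case (ii), let $U$ be the $\Z_2$-vector space of all tuples $(u_i)$ for which $\sum_iu_i(x_i)$ is constant on $C$, taken modulo tuples of constant maps. Then $U\neq0$, and $\tau$ acts linearly on $U$ with $(\tau-1)^4=0$, so it fixes a nonzero vector. We thus have a tuple $(u_i)$, not all constant, such that each $\tau_i$ preserves the partition of $\Sigma$ into level sets of $u_i$.

If we fix every coordinate except $i$ and $j$, then $C$ defines a bijection $\beta$ of $\Sigma$ for which $u_j\circ\beta-u_i$ is constant. Hence none of the $u_i$ is constant. By varying a third coordinate, we can make this difference equal to either element of $\Z_2$. So $|u_i^{-1}(0)|=|u_j^{-1}(0)|=|u_i^{-1}(1)|$, and all level sets are pairs. Consequently $\tau_i^2$ swaps the two elements of each level set if $\tau_i$ is a 4-cycle, and is the identity otherwise.

Take $x\in C$, and let $D$ be the product of the level sets containing its coordinates. We view $D$ as an $s$-dimensional cube graph. Since $\sum_iu_i(x_i)$ is constant on $C$, each edge of $D$ contains the unique point of $C$ on its line. Therefore $C\cap D$ is one side of the bipartition of $D$. The points $x$ and $\tau^2x$ both lie in $C\cap D$, so they differ in an even number of coordinates. These are precisely the coordinates where $\tau_i$ is a 4-cycle.
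\end{proof}

\section{Concluding remarks}\label{remarks}

In dimensions $m\geq3$, the only undetermined chromatic numbers are $\chi(\Z_4,m)$ for even $m$. We have not been able to decide between 5 and 6. By \eqref{mono}, either the value is always 6, or it equals 5 from some even dimension onward. Our results say nothing new about the case $m=2$ of Conjecture \ref{conj}. They do show that the parity obstruction in that dimension disappears in dimension 4 when $4$ divides $n$ and $n>4$. For instance, although no diagonally cyclic latin square has even order, Corollary \ref{cor} provides a 4-dimensional latin hypercube on $\Z_n$ which is invariant under adding $1$ to every coordinate whenever $n\in\{8,12,16,\ldots\}$.

The source of our method also suggests a quantitative question. The theorem of \cite{GH} says that $\Gamma_D(G,2)$ always has an independent set which falls short of the bound $n$ by at most one vertex. For $n\equiv2\pmod4$ and even $m\geq4$, Lemma \ref{lower} shows that no independent set of $\Gamma_D(G,m)$ attains the corresponding bound $n^{m-1}$. It would be interesting to know whether the smallest possible shortfall is bounded by a function of $m$ alone.

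\end{document}
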